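\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{cln}{Claim}

\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\Spec}{Spec}
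\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title[Subadditivity on log terminal singularities]{In what form does the subadditivity theorem\\ hold on log terminal singularities?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F18; Secondary 13A15, 14B05}

\begin{abstract}
Takagi and Watanabe showed that subadditivity of multiplier ideals characterizes log terminal singularities in dimension two, and that it can fail on them in dimension three. We extend their characterization to all dimensions and all rational exponents. A singularity of characteristic zero is log terminal if and only if subadditivity holds with the multiplier ideals on the right-hand side replaced by their $m$-canonical analogues, for an integer $m$ depending only on the singularity. No Jacobian factor is needed. As applications, we carry the Ein--Lazarsfeld--Smith approximation of valuation ideals and the Hochster--Huneke comparison of symbolic powers over to log terminal singularities, and we prove a uniform Artin--Rees theorem for symbolic powers.
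\end{abstract}

\maketitle

\section*{Introduction}
Multiplier ideals measure the singularities of an ideal against the discrepancies of the ambient variety. Much of their use in commutative algebra rests on the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL}, by which $\J(\fa^c\fb^d)\subseteq\J(\fa^c)\J(\fb^d)$ on a smooth complex variety. It yields uniform bounds for symbolic powers \cite{ELS1} and the uniform approximation of valuation ideals \cite{ELS2}.

Takagi and Watanabe \cite{TW} asked when this theorem survives on singular varieties. In dimension two they proved that, for integral exponents, it holds exactly on log terminal singularities. They also showed that rational exponents destroy it on every singular surface, and they found log terminal counterexamples in dimension three (see also \cite{Hs}). The standard substitute, due to Takagi \cite{Ta1}, \cite{Ta2} and Eisenstein \cite{Ei}, multiplies the left-hand side by the Jacobian ideal. For a product of $n$ ideals this costs the $(n-1)$-st power of the Jacobian ideal, and that factor stays in the applications (see for instance \cite{Bl}).

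We show that no such factor is needed if canonical forms are replaced by pluricanonical ones. Writing $a(v)$ for the log discrepancy of a divisorial valuation $v$, put
$$\J_m(\fa^c)=\{f\mid v(f)+m\,a(v)>c\,v(\fa)\text{ for all }v\}.$$
Then $\J_1=\J$. In analytic terms, $\J_m$ is defined by an $L^{2/m}$ condition in place of an $L^2$ condition.

\renewcommand{\themainthm}{3.2}
\begin{mainthm}
Let $A$ be a normal domain essentially of finite type over a field of characteristic zero, and let $\Delta$ be an effective $\mQ$-divisor on $X=\Spec A$ such that $K_X+\Delta$ is $\mQ$-Cartier. The following are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is log terminal.
\item There is an $m$ such that, for all $n$, all nonzero ideals $\fa_i$ and all rational $c_i>0$,
$$\J(\fa_1^{c_1}\cdots\fa_n^{c_n})\subseteq\J_m(\fa_1^{c_1})\cdots\J_m(\fa_n^{c_n}).$$
\item For every sufficiently large $m$, one has $\J_m(\fa^{nc})\subseteq\J_m(\fa^c)^n$ for all $n$, all nonzero ideals $\fa$ and all rational $c>0$.
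\end{enumerate}
\end{mainthm}

As a result, the applications mentioned above remain true on log terminal singularities, with the error term multiplied by $m$ and the main term unchanged. For example, if the associated primes of an ideal $I$ have height at most $h$, then
$$I^{(nmh+k_1+\dots+k_n)}\subseteq I^{(k_1+1)}\cdots I^{(k_n+1)}$$
(Corollary \ref{symbolic}). For regular rings and $m=1$ this is due to Hochster and Huneke \cite{HH} and Johnson \cite{Jo}. The case $k_i=0$ is the uniform symbolic topology property. It was proved for strongly $F$-regular rings by Polstra \cite{Po}, after the diagonally $F$-regular case \cite{CS}, and for log terminal singularities, with an explicit constant, by Luo and Polstra \cite{LP}. What is new here is that the $k_i$ enter with coefficient one.

We deduce Theorem \ref{main} from a uniform Artin--Rees theorem for the ideals $\J_m$ (Theorem \ref{AR}), applied to the diagonal. The main work, done in Section 2, is to find a substitute for the Taylor expansion of a function along a subvariety of the singular locus. Its coefficients are produced by an algebraic version of the $L^{2/m}$ extension theorem of Berndtsson and P\u{a}un \cite{BP}.

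Our proof gives no explicit value of $m$, and we do not determine the singularities for which $m=1$ suffices. For test ideals in characteristic $p$ we do settle the corresponding question: in every dimension, they are the regular rings (Proposition \ref{charp}).

\section{Pluricanonical multiplier ideals}
\begin{notation}
Except in Proposition \ref{charp}, $A$ is a normal domain essentially of finite type over a field $\Bbbk$ of characteristic zero, $X=\Spec A$, and $\Delta$ is an effective $\mQ$-divisor with $K_X+\Delta$ $\mQ$-Cartier. A \emph{valuation over} $X$ is the order of vanishing along a prime divisor on a resolution of $X$. Its log discrepancy with respect to $(X,\Delta)$ is denoted by $a(v)$. The pair is \emph{log terminal} if $a(v)>0$ for all $v$. In that case, for each fixed $\mQ$-Cartier divisor $P$, the ratio $v(P)/a(v)$ is bounded.

A \emph{$\mQ$-ideal} is a formal product $\fa=\prod\fa_i^{c_i}$ of nonzero ideals with rational exponents $c_i\ge0$, and $v(\fa)=\sum c_iv(\fa_i)$. A nonzero element is identified with the ideal it generates. We refer to \cite{La} for multiplier ideals and their vanishing theorems.
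\end{notation}

\begin{defn}
For a $\mQ$-ideal $\fa$ and an integer $m\ge1$, the \emph{$m$-canonical multiplier ideal} of $\fa$ is
$$\J_m(\fa)=\{f\in A\mid v(f)+m\,a(v)>v(\fa)\text{ for every valuation $v$ over $X$}\}.$$
We write $\J(\fa)$ for the usual multiplier ideal $\J_1(\fa)$.
\end{defn}

\begin{rem}\label{res}
Let $\pi:Y\to X$ be a log resolution of $\Delta$ and $\fa$, with simple normal crossing divisor $\Sigma=\sum G_i$. It is enough to test the inequality on the $\ord_{G_i}$. Indeed, $a(v)\ge\sum v(G_i)\,a(\ord_{G_i})$ for every $v$, and $a(v)>0$ if all $v(G_i)$ vanish. So if $Z$ is the $\mQ$-divisor of $\fa$ on $Y$, then
$$\J_m(\fa)=A\cap H^0\bigl(Y,\sO_Y(\lceil m(K_Y-\pi^*(K_X+\Delta))+(m-1)\Sigma-Z\rceil)\bigr).$$
In particular $\J_m(\fa)\ne0$, and $\J_m$ commutes with localization and with extension of $\Bbbk$. The divisor $mK_Y+(m-1)\Sigma$ is the one that defines the plurigenera of a singularity in \cite{Wa}.
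\end{rem}

We record the elementary properties that will be used.

\begin{prop}\label{basic}
Suppose that $(X,\Delta)$ is log terminal, and let $\fa,\fb$ be $\mQ$-ideals.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\J_m(\fa)\subseteq\J_{m+1}(\fa)$. If $\fb$ is an ideal, then $\fb\subseteq\J(\fb)$.
\item If $v(\fb)\ge v(\fa)-l\,a(v)$ for all $v$, then $\J_m(\fb)\subseteq\J_{m+l}(\fa)$. This applies to every nonzero ideal $\fb\subseteq\J_l(\fa)$.
\item Let $\fb_1,\dots,\fb_\ell$ be nonzero ideals and $x_i\in\fb_i$. Assume that on a log resolution $Y$ the sections $x_i$ of the invertible sheaves $\fb_i\sO_Y$ have no common zero. Then the subcomplex of the Koszul complex of $x_1,\dots,x_\ell$ whose component indexed by $T\subseteq\{1,\dots,\ell\}$ is $\J(\fa\prod_{i\notin T}\fb_i)$ is exact. In particular
$$\J(\fa\fb_1\cdots\fb_\ell)=\sum_i x_i\,\J\Bigl(\fa\prod_{j\ne i}\fb_j\Bigr).$$
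\end{enumerate}
\end{prop}
\begin{proof}
(i) and (ii) are clear. The complex in (iii) is a Skoda complex (cf. \cite[9.6.C]{La}, \cite{LL}). It is obtained by taking global sections in an exact Koszul complex on $Y$, whose terms have no higher cohomology by local vanishing.
\end{proof}

If $(X,\Delta)$ is log terminal, it is a localization of a log terminal pair of finite type, whose base change to $\overline{\Bbbk}$ is a finite disjoint union of log terminal pairs. The containments asserted in Theorems \ref{AR} and \ref{main} localize, and they descend along faithfully flat maps. \emph{Until those containments are proved, we therefore assume that $\Bbbk$ is algebraically closed, that $A$ is of finite type, and that $(X,\Delta)$ is log terminal.}

The known form of the subadditivity theorem is the following.

\begin{thm}[\cite{DEL}, \cite{Ta2}]\label{jac}
There is a nonzero $\gamma\in A$ such that $\gamma\,\J(\fa\fb)\subseteq\J(\fa)\J(\fb)$ for all $\mQ$-ideals $\fa,\fb$. If $X$ is smooth and $\Delta=0$, one can take $\gamma=1$.
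\end{thm}

Here $\gamma$ may be any nonzero element of $\mathrm{Jac}_X\cdot\sO_X(-n\Delta)$, where $n(K_X+\Delta)$ is Cartier.

\begin{lem}\label{compact}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $v(\J(\fa))\le v(\fa)+v(\gamma)$ for all $\fa$ and $v$.
\item For every nonempty family $\{\fb_\lambda\}$ of $\mQ$-ideals there is a $\mQ$-ideal $\fb$ such that, for all $v$, we have $v(\fb)\ge\inf_\lambda v(\fb_\lambda)$, and $v(\fb)<v(\fb_\lambda)+a(v)$ for every $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For all sufficiently divisible $n$ we have $\gamma^{n-1}\fa^n\subseteq\gamma^{n-1}\J(\fa^n)\subseteq\J(\fa)^n$. Apply $v$ and divide by $n$.

(ii) Choose $n$ with $v(\gamma)\le(n-1)a(v)$ for all $v$. The ideal $\sum_\lambda\J(\fb_\lambda^n)$ is the sum of the terms with indices in some finite set $\Lambda$. Put $\fb=(\sum_{\lambda\in\Lambda}\fb_\lambda^s)^{1/s}$ with $s$ sufficiently divisible, so that $v(\fb)=\min_{\lambda\in\Lambda}v(\fb_\lambda)$. Then $\J(\fb^n)$ contains every $\J(\fb_\lambda^n)$, and (i) gives
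\[
n\,v(\fb)-a(v)<v(\J(\fb^n))\le n\,v(\fb_\lambda)+(n-1)a(v).\qedhere
\]
\end{proof}

\section{Expansion along a subvariety}
In this section we fix a nonzero prime ideal $\fp$ of $A$, and we put $S=\Spec A/\fp$ and $\kappa=\Bbbk(S)$. Constants, and the elements named $\delta$, may depend on $(X,\Delta)$ and $\fp$. They never depend on the functions and ideals to which a statement is applied.

On affine space, a derivative of order $j$ of a function $g$ lies in $\J_{j+1}(g)$. Our aim is to expand $g$ along $S$ with coefficients that obey a similar linear bound. Orders of vanishing along $S$ will be measured by a Koll\'ar component (cf. \cite[Lemma 1]{Xu}).

\begin{lem}\label{kollar}
There are a valuation $w$ over $X$ with center $\fp$ and an integer $e\ge1$ with the following property. Put
$$\fq_b=\{g\in A\mid w(g)\ge b\},\qquad \fy=\fq_e^{1/e},\qquad r=a(w).$$
Then $w(\fy)=1$, and every valuation $v\ne w$ with center $\fp$ satisfies $a(v)>r\,v(\fy)$ and $v(g)\ge w(g)v(\fy)$ for all nonzero $g\in A$.
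\end{lem}
\begin{proof}
We may shrink $X$ around $\fp$. By tie-breaking \cite[8.7.1]{Ko} there are $f\in A$ and a rational $c>0$ such that $(X,\Delta+c\dv f)$ is log canonical and has exactly one valuation $w$ of log discrepancy zero, whose center is $\fp$. Decreasing $c$ slightly gives a log terminal pair for which $w$ has log discrepancy less than one. By \cite[Corollary 1.4.3]{BCHM}, $w$ is then a divisor on a model of Fano type over $X$. Hence $\bigoplus_b\fq_b$ is finitely generated, again by \cite{BCHM}.

Choose $e$ with $\fq_{ej}=\fq_e^j$ for all $j$. Since $g^e\in\fq_e^{w(g)}$, we get $v(g)\ge w(g)v(\fy)$ for all $v$. Taking $v=w$ gives $w(\fy)=1$. For $v\ne w$ we have $a(v)>c\,v(f)\ge c\,w(f)v(\fy)=r\,v(\fy)$.
\end{proof}

Fix generators $x_1,\dots,x_\ell$ of $\fq_e$. Fix also a projective log resolution $\pi:Y\to X$ of $\Delta$ and $\fq_e$ on which $w=\ord_E$. Let $F$ be the $\mQ$-divisor of $\fy$ on $Y$, and write
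$$\pi^*(K_X+\Delta)+rF=K_Y+E+B.$$
By Lemma \ref{kollar}, a component of $B$ with coefficient at least one is a component of $F$ that does not dominate $S$. Choose $\delta\in A\setminus\fp$ whose order along each component of $F$ not dominating $S$ is at least the coefficient of that component in $B$ and in $F$. Then $\dv_Y g\ge w(g)(F-\dv_Y\delta)$ for all nonzero $g\in A$, so
\begin{equation}\label{izumi}
v(g)\ge w(g)\bigl(v(\fy)-v(\delta)\bigr)\quad\text{for every valuation $v$ over $X$.}
\end{equation}

The letter $u$ will always denote a valuation over the smooth variety $E$, and $a_E(u)$ its log discrepancy. It is applied to elements of $A\setminus\fp$ by restricting them to $E$. The divisor $(B-\dv_Y\delta)|_E$ is bounded above by a simple normal crossing divisor with coefficients less than one. Hence there is an $\varepsilon>0$ such that
\begin{equation}\label{eps}
a_E(u)-u(B|_E)\ge\varepsilon\,a_E(u)-u(\delta)\quad\text{for all }u.
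\end{equation}

We also note that \emph{$\kappa$ is algebraically closed in $\Bbbk(E)$}. Indeed, over $\Spec A_\fp$ the divisor $-\lfloor B\rfloor$ is effective and exceptional. Local vanishing shows that $A_\fp$ maps onto $H^0(E_\kappa,\sO(-\lfloor B\rfloor))$, which contains $H^0(E_\kappa,\sO)$. So the latter equals $\kappa$.

For nonzero $g\in A$, the divisor of the leading term of $g$ is
$$D(g)=(\dv_Yg-w(g)F)|_E.$$
We put $\tilde u(g)=u(D(g))$. Then $\tilde u(gg')=\tilde u(g)+\tilde u(g')$, and $\tilde u(g)=u(g)$ if $g\notin\fp$. For a nonzero ideal $\fb$, let $\tilde u(\fb)$ be the minimum of $\tilde u(g)$ over those $g\in\fb$ with $w(g)=w(\fb)$. We extend $\tilde u$ linearly to $\mQ$-ideals.

The first step is to lift leading terms to multiplier ideals.

\begin{lem}\label{lift}
Let $0\ne g\in A$ and let $\fa$ be a $\mQ$-ideal. Assume that $t:=w(g)+r-w(\fa)>0$ and that
$$\tilde u(g)+\varepsilon\,a_E(u)>\tilde u(\fa)+u(\delta)\quad\text{for all }u.$$
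Then there is $g'\in A$ such that $w(g'-g)>w(g)$ and $g'\in\J(\fa\fy^s)$ for all rational $s$ with $0\le s<t$.
\end{lem}
\begin{proof}
Let $\pi':Y'\to X$ be a log resolution of $\Delta,\fq_e,\fa$ and $g$ which dominates $Y$. Let $E'$ be the strict transform of $E$, and let $Z$ and $F'$ be the divisors of $\fa$ and $\fy$ on $Y'$. Define $\Theta$ by
$$\pi'^*(K_X+\Delta)+Z+tF'=K_{Y'}+E'+\Theta.$$
The coefficient of $E'$ in $\Theta$ is $w(g)$, so $\Theta_0=\Theta-\dv_{Y'} g$ does not contain $E'$. Moreover $K_{Y'}+E'+\Theta_0$ is the pullback of $K_Y+E+B$ plus
$$(Z-w(\fa)F')-(\dv_{Y'} g-w(g)F').$$
By adjunction, the coefficient of a prime divisor $u$ of $E'$ in $\Theta_0|_{E'}$ is
$$1-a_E(u)+u(B|_E)+\tilde u(\fa)-\tilde u(g).$$
This is less than one by \eqref{eps} and the hypothesis. So every component of $\Theta_0$ meeting $E'$ has coefficient less than one, and $g$ is a section of $\sO_{Y'}(-\lfloor\Theta\rfloor)$ near $E'$.

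Local vanishing for $\J(\fa\fy^t)$ says that $H^1(Y',\sO_{Y'}(-E'-\lfloor\Theta\rfloor))=0$. Hence the restriction of this section to $E'$ lifts to a global section $g'$ of $\sO_{Y'}(-\lfloor\Theta\rfloor)$. Then $g'\in A$, because $\pi'_*\Theta\ge0$, and $w(g'-g)>w(g)$. Finally, $v(g')+a(v)>v(\fa\fy^t)$ for every prime divisor $v\ne w$ of $Y'$, and equality holds for $v=w$. Since $w(\fy)>0$, the lemma follows.
\end{proof}

Iterating this lemma gives an extension theorem from $S$. The iteration is modelled on the passage from $L^2$ to $L^{2/m}$ extension in \cite{BP}.

\begin{lem}\label{ext}
For every $N>0$ there is an integer $j$ with the following property. Let $\fa$ be a $\mQ$-ideal with $w(\fa)\le N$, and let $c\in A\setminus\fp$ satisfy $u(c)\ge\tilde u(\fa)-Na_E(u)$ for all $u$. Then $\delta^jc\in\J_{j+1}(\fa)+\fp$.
\end{lem}
\begin{proof}
Take $j>\max\{1,N/r,N/\varepsilon\}$ and put $f_0=\delta^jc$. Suppose that $f_i\equiv f_0\bmod\fp$ has been constructed, and put $\fa_i=\fa^{1/j}f_i^{1-1/j}$. Then $w(\fa_i)<r$, and
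$$\tilde u(f_0)-\tilde u(\fa_i)=\tfrac1j\bigl(u(f_0)-\tilde u(\fa)\bigr)\ge u(\delta)-\tfrac Nj a_E(u).$$
So Lemma \ref{lift} gives $f_{i+1}\in\J(\fa_i)$ with $f_{i+1}\equiv f_0\bmod\fp$.

For a valuation $v$ over $X$, put $\eta_i=v(\fa)-j\,a(v)-v(f_i)$. The condition $f_{i+1}\in\J(\fa_i)$ gives $\eta_{i+1}<(1-1/j)\eta_i$. Hence $\eta_i<a(v)$ for all large $i$. Applying this to the finitely many valuations of Remark \ref{res} for $\fa$, we get $f_i\in\J_{j+1}(\fa)$ for all large $i$.
\end{proof}

The hypothesis of Lemma \ref{ext} will be checked by means of the next estimate.

\begin{lem}\label{wronski}
Let $\phi_1,\dots,\phi_n\in\Bbbk(E)$ be linearly independent over $\kappa$. There is a constant $C$ such that
$$u(c_i)\ge u(c_1\phi_1+\dots+c_n\phi_n)-Ca_E(u)$$
for all $c_1,\dots,c_n\in\kappa$, all $i$ and all $u$.
\end{lem}
\begin{proof}
Consider the partial derivatives with respect to a transcendence basis of $\Bbbk(E)/\kappa$. Their field of constants is $\kappa$, since $\kappa$ is algebraically closed in $\Bbbk(E)$. By the Wronskian criterion the matrix $(\partial^\alpha\phi_i)_{\alpha,i}$ has rank $n$. So there are finitely many $\psi_{i\alpha}\in\Bbbk(E)$, independent of the $c_i$, with
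$$c_i=\sum_\alpha\psi_{i\alpha}\,\partial^\alpha(c_1\phi_1+\dots+c_n\phi_n).$$
Multiplication by a fixed rational function lowers $u$ by at most a constant multiple of $a_E(u)$. The same is true of a fixed rational vector field. Indeed, by Cramer's rule, a vector field regular at the center of $u$ has a pole of order at most $a_E(u)-1$ along the divisor $u$, and so it lowers $u$ by at most $a_E(u)$.
\end{proof}

We can now carry out one step of the expansion. The point is that its cost does not depend on the order of $g$.

\begin{prop}\label{step}
There are $\delta'\in A\setminus\fp$ and an integer $k$ such that every nonzero $g\in\fp$ admits an expression
$$\delta'g=g_0+y_1g_1+\dots+y_ng_n$$
with $g_0,\dots,g_n\in\J_k(g)$ and $w(g_0)>w(g)$, and with $y_i\in\fp$ and $w(y_ig_i)\ge w(g)$ for $i\ge1$.
\end{prop}
\begin{proof}
Put $b=w(g)$. It is enough to find the $y_i$ and $g_i$ for $i\ge1$ such that $\delta'g\equiv\sum y_ig_i\bmod\fq_{b+1}$, because the difference then lies in $\J_k(g)$. The assertion is preserved when we enlarge $k$ or multiply $\delta'$ by an element of $A\setminus\fp$. So we may treat separately each $b<e\ell$, and the whole range $b\ge e\ell$.

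\smallskip
\noindent(1) The case of a fixed $b<e\ell$.

The $A/\fp$-module $\fq_b/\fq_{b+1}$ is finitely generated and torsion-free. Choose $y_1,\dots,y_n\in\fq_b$ giving a basis over $\kappa$, and choose $\delta_1\notin\fp$ with $\delta_1\fq_b\subseteq(y_1,\dots,y_n)+\fq_{b+1}$. Write $\delta_1g\equiv\sum c_iy_i\bmod\fq_{b+1}$. The functions $\phi_i=(y_i/y_1)|_E$ are linearly independent over $\kappa$, and the divisor of $\sum c_i\phi_i$ is $D(\delta_1g)-D(y_1)$. By Lemma \ref{wronski} there is $N\ge b$, independent of $g$, such that $u(c_i)\ge\tilde u(g)-Na_E(u)$ whenever $c_i\notin\fp$.

For these $i$, Lemma \ref{ext} gives $g_i\in\J_{j+1}(g)$ with $g_i\equiv\delta^jc_i\bmod\fp$. For the other $i$ put $g_i=0$. Then $\delta^j\delta_1g\equiv\sum y_ig_i\bmod\fq_{b+1}$.

\smallskip
\noindent(2) The case $b\ge e\ell$.

Put $\theta=e\ell/b$, so that $0<\theta\le1$ and $w(g^\theta)=e\ell$. The $\mQ$-divisor
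$$D=\theta D(g)+e\ell\dv_E\delta$$
is effective, and it is $\mQ$-linearly equivalent to the fixed divisor $-e\ell F|_E$. Since $E$ is projective over the affine scheme $S$, Nadel vanishing and Castelnuovo--Mumford regularity give a line bundle $\mathcal M$ on $E$, independent of $g$, such that $\mathcal M\otimes\J(E,D)$ is globally generated (cf. \cite[9.4.26]{La}).

Choose sections $\sigma_1,\dots,\sigma_n$ of $\mathcal M$ giving a basis of $H^0(E,\mathcal M)\otimes\kappa$. Choose $\delta_1\notin\fp$ with $\delta_1H^0(E,\mathcal M)\subseteq\sum(A/\fp)\sigma_i$. Let $\fc\subseteq A/\fp$ be the nonzero ideal generated by the coordinates of all $\delta_1\sigma$, where $\sigma\in H^0(E,\mathcal M\otimes\J(E,D))$. We claim that there is $N\ge e\ell$, independent of $g$, such that
\begin{equation}\label{content}
u(D)-Na_E(u)\le u(\fc)\le u(D)+u(\delta_1)\quad\text{for all }u.
\end{equation}
The first inequality follows from Lemma \ref{wronski} for $\phi_i=\sigma_i/\sigma_1$, because $u(\sigma)>u(D)-a_E(u)$. For the second, global generation gives $u(\fc)\le u(\J(E,D))+u(\delta_1)$. As $E$ is smooth, $u(\J(E,D))\le u(D)$ by Lemma \ref{compact} (i).

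We have $u(D)\ge\tilde u(g^\theta)$, so Lemma \ref{ext} applies to $g^\theta$ and to lifts of generators of $\fc$. It gives an ideal $\fe\subseteq\J_{j+1}(g^\theta)$ whose image in $A/\fp$ is $\delta^j\fc$. Put
$$\fb=g^{1-\theta}\fe,\qquad\delta'=\delta_1\delta^{j+e\ell+1}.$$
Then $w(\fb)=b-e\ell$ and $\J(\fb)\subseteq\J_{j+2}(g)$. By \eqref{content} we have $\tilde u(\fb)+u(\delta)\le\tilde u(\delta'g)$. So Lemma \ref{lift} applies to $\delta'g$ and $\fb$, with $t=e\ell+r$.

Fix a rational $s$ with $\max\{0,r-1\}<s<r$. We obtain an element $g'\in\J(\fb\fy^s\fq_e^\ell)$ with $g'\equiv\delta'g\bmod\fq_{b+1}$. By Proposition \ref{basic} (iii),
$$g'=\sum x_ig_i\quad\text{with}\quad g_i\in\J(\fb\fy^s\fq_e^{\ell-1})\subseteq\J_{j+2}(g).$$
Here $w(g_i)>b-e+s-r>b-e-1$, so $w(x_ig_i)\ge b$.
\end{proof}

By repeating this step we can take a fixed power of $\fq_e$ out of any ideal that vanishes to high order along $S$. This plays the role of Kiselman's attenuation of singularities \cite{Ki}.

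\begin{prop}\label{att}
Put $L=4e\ell$ and $\delta''=(\delta\delta'^4)^{e\ell}$. For every nonzero ideal $\fg\subseteq\fq_L$ there is a $\mQ$-ideal $\fb$ such that $\delta''\fg\subseteq\J(\fb\fq_e^\ell)$ and
\begin{equation}\label{near}
v(\fb)\ge v(\fg)-kL\,a(v)\quad\text{for all }v.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{compact} (ii), it suffices to find, for each valuation $v_0$ over $X$, a $\mQ$-ideal $\fb_0$ that satisfies \eqref{near} and $v_0(\fb_0\fq_e^\ell)\le v_0(\delta''\fg)$. Choose $g\in\fg$ with $v_0(g)=v_0(\fg)$, and put $\mu=v_0(\fy)-v_0(\delta)$. The last condition then reads
\begin{equation}\label{goal}
v_0(\fb_0)\le v_0(g)-\tfrac L4\bigl(\mu-4v_0(\delta')\bigr).
\end{equation}
If $\mu\le4v_0(\delta')$, take $\fb_0=g$. Assume from now on that $\mu>4v_0(\delta')$; in particular $\mu>0$.

We construct nonzero elements $z_n,h_n\in A$, starting from $z_0=1$ and $h_0=g$. If $h_n\notin\fp$, we stop. Otherwise we expand $\delta'h_n$ by Proposition \ref{step} and put $y_0=1$. We pick a term $y_ig_i$ on which $v_0$ is smallest, and set $z_{n+1}=y_iz_n$ and $h_{n+1}=g_i$. Whether or not $i=0$, we have $2w(y_i)+w(g_i)\ge w(h_n)+1$. Put $L_n=w(g)+n$. By induction,
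\begin{align*}
v(h_n)&\ge v(g)-kn\,a(v)\quad\text{for all }v,\\
2w(z_n)+w(h_n)&\ge L_n,\\
v_0(z_nh_n)&\le v_0(g)+n\,v_0(\delta')\le v_0(g)+L_n\mu/4.
\end{align*}
The second line and \eqref{izumi} give $v_0(z_nh_n)\ge L_n\mu/2$. Comparing with the third line, we get $L_n\mu/4\le v_0(g)$. So the construction stops at some $n$.

For this $n$ we have $w(h_n)=0$. Hence $v_0(z_n)\ge L_n\mu/2$, and so $v_0(h_n)\le v_0(g)-L_n\mu/4$. Since $L_n\ge\max\{L,n\}$, the $\mQ$-ideal
$$\fb_0=g^{1-L/L_n}\,h_n^{L/L_n}$$
satisfies \eqref{near} and \eqref{goal}.
\end{proof}

\section{The subadditivity theorem}
We first prove an Artin--Rees theorem that is uniform in the $\mQ$-ideal. It may be compared with Huneke's theorem for ordinary powers \cite{Hu}. As in \cite{DS}, the uniform bound is expressed as the flatness of a single large module.

\begin{thm}\label{AR}
Suppose that $(X,\Delta)$ is log terminal, and let $N\subseteq M$ be finitely generated $A$-modules. There is an $m$ such that
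$$\J(\fa)M\cap N\subseteq\J_m(\fa)N$$
for every $\mQ$-ideal $\fa$.
\end{thm}
\begin{proof}
Suppose not. Then for every $n\ge1$ there are a $\mQ$-ideal $\fa_n$ and an element $\xi_n\in\J(\fa_n)M\cap N$ outside $\J_n(\fa_n)N$. Put
$$\bA=\prod_{n\ge1}A,\qquad\bJ=\bigcup_{m\ge1}\prod_{n\ge1}\J_m(\fa_n),\qquad Q=\bA/\bJ.$$
Since $A$ is Noetherian, $\bA$ is flat over $A$, and $M\otimes\bA=\prod_nM$. We will show that $Q$ is flat over $A$. Then $N\otimes Q\to M\otimes Q$ is injective, so the sequence $(\xi_n)$ lies in $\bJ N$. This means that $\xi_n\in\J_m(\fa_n)N$ for one $m$ and all $n$, a contradiction.

It suffices to show that $\Tor_i^{A}(A/\fp,Q)_\fp=0$ for all primes $\fp$ and all $i\ge1$. Indeed, if $Q$ is not flat, take a prime $\fp$ maximal among those with $\Tor_i^A(A/\fp,Q)\ne0$ for some $i\ge1$. For $x\notin\fp$ we have $\Tor_{i+1}^A(A/(\fp,x),Q)=0$. So $x$ acts injectively on $\Tor_i^A(A/\fp,Q)$, and this module survives localization at $\fp$.

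The case $\fp=0$ is trivial. Fix $\fp\ne0$ and use the notation of Section 2. Put $\bJ_b=\bJ\cap\fq_b\bA$; its elements are the sequences in $\bJ$ with all entries in $\fq_b$. Let $K_\bullet(-)$ be the Koszul complex of $x_1,\dots,x_\ell$, with differential $d$ and homology $H_i(-)$.

\begin{cln}
$\delta'\bJ_b\subseteq\fp\bJ+\bJ_{b+1}$ for all $b\ge1$, and $\delta''$ annihilates the map $H_i(\bJ_L)\to H_i(\bJ)$ for all $i\ge0$.
\end{cln}
\begin{proof}[Proof of Claim $1$]
For the first assertion, apply Propositions \ref{step} and \ref{basic} (ii) to each entry.

For the second, let $(z_n)$ be a cycle in $K_i(\bJ_L)$. The components of $z_n$ generate an ideal $\fg_n\subseteq\J_m(\fa_n)\cap\fq_L$, where $m$ is independent of $n$. If $z_n\ne0$, take $\fb_n$ for $\fg_n$ as in Proposition \ref{att}. Then $\delta''z_n$ is a cycle with components in $\J(\fb_n\fq_e^{\ell-i})$. By Proposition \ref{basic} (iii), it is the boundary of a chain with components in $\J(\fb_n)\subseteq\J_{m+kL+1}(\fa_n)$. These chains together form an element of $K_{i+1}(\bJ)$.
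\end{proof}

From now on we localize every module at $\fp$ without changing the notation, and we write $R=A_\fp$. Claim 1 for $i=0$ gives $\bJ_L\subseteq\fp\bJ$, and its first assertion then gives $\bJ_1=\fp\bJ$. In other words, $\Tor_1^R(\kappa,Q)=0$.

Let $I$ be any $\fp$-primary ideal. It follows that $\Tor_1^R(R/I,Q)=0$, and that $Q/IQ$ is flat over $R/I$. Hence $\bJ\cap I\bA=I\bJ$, and $\bJ/I\bJ$ is flat, thus free, over the Artinian ring $R/I$. Choose a free $R$-module $P$ and a map $\rho:P\to\bJ$ which is an isomorphism modulo $\fp$. Then $\rho$ is an isomorphism modulo every such $I$.

\begin{cln}
$\rho$ induces isomorphisms $H_i(P)\to H_i(\bJ)$ for all $i$.
\end{cln}
\begin{proof}[Proof of Claim $2$]
The complex $K_\bullet(P)$ is a direct sum of copies of $K_\bullet(R)$. So Krull's intersection theorem and the Artin--Rees lemma apply to it.

If a cycle in $K_i(P)$ becomes a boundary in $K_i(\bJ)$, then it is a boundary modulo every power of $\fp$. Hence it is a boundary. This proves injectivity.

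Let $z\in K_i(\bJ)$ be a cycle. For $s\gg L$, choose $z'\in K_i(P)$ with $\rho(z')\equiv z$ modulo $\fp^sK_i(\bJ)$. Then
$$dz'\in\fp^sK_{i-1}(P)\cap dK_i(P)\subseteq d(\fp^LK_i(P)).$$
After changing $z'$ by an element of $\fp^LK_i(P)$, we may thus assume that $z'$ is a cycle. Now $z-\rho(z')$ is a cycle in $K_i(\bJ_L)$, and by Claim 1 it is a boundary in $K_i(\bJ)$. This proves surjectivity.
\end{proof}

Apply $\kappa\otimes^{\mathbf L}_R-$ to the quasi-isomorphism $K_\bullet(P)\to K_\bullet(\bJ)$. The complex $K_\bullet(\kappa)$ has zero differential, so we get $\Tor_i^R(\kappa,\bJ)\cong\Tor_i^R(\kappa,P)=0$ for $i\ge1$. Therefore $\Tor_i^R(\kappa,Q)=0$ for $i\ge2$ as well.
\end{proof}

We now come to the main result.

\begin{thm}\label{main}
Let $(X,\Delta)$ be any pair as in the Notation of Section $1$. The following are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is log terminal.
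\item There is an $m$ such that, for all $n$ and all $\mQ$-ideals $\fa_1,\dots,\fa_n$,
$$\J(\fa_1\cdots\fa_n)\subseteq\J_m(\fa_1)\cdots\J_m(\fa_n).$$
\item For every sufficiently large $m$, one has $\J_m(\fa^n)\subseteq\J_m(\fa)^n$ for all $n$ and all $\mQ$-ideals $\fa$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply (2) or (3) to the unit ideal. In either case $\bigcap_n\J_m(A)^n\ne0$, so $\J_m(A)=A$ by Krull's intersection theorem. This says that $a(v)>0$ for all $v$.

Now assume (1). As explained in Section 1, we may assume that $A$ is of finite type over an algebraically closed field $\Bbbk$. Put $d=\dim A$.

\begin{cln}
For each fixed $n$, there is an $m$ for which the containment in (2) holds.
\end{cln}
\begin{proof}[Proof of Claim $3$]
Let $p_i:X^n\to X$ be the projections, and put $\fa=\prod p_i^*\fa_i$. Compute on a product of log resolutions, using Remark \ref{res}. This shows that $(X^n,\sum p_i^*\Delta)$ is log terminal and that, for every $m$,
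$$\J_m(\fa)=\bigcap_i\J_m(\fa_i)\,A^{\otimes n}=\J_m(\fa_1)\otimes_\Bbbk\dots\otimes_\Bbbk\J_m(\fa_n),$$
where $\J_m(\fa_i)$ is extended along $p_i$. Regard $M=A$ and $N=\gamma^{n-1}A$ as $A^{\otimes n}$-modules through the diagonal, and take $m$ as in Theorem \ref{AR}. By Theorem \ref{jac},
$$\gamma^{n-1}\J(\fa_1\cdots\fa_n)\subseteq\J(\fa)M\cap N\subseteq\J_m(\fa)N=\gamma^{n-1}\J_m(\fa_1)\cdots\J_m(\fa_n).$$
Now cancel $\gamma^{n-1}$.
\end{proof}

Fix $l$ such that Claim 3 holds with $m=l$ for all $n\le\max\{2,d\}$.

\begin{cln}
$v(\J_{2l}(\fa))\le v(\fa)$ for all $\fa$ and $v$.
\end{cln}
\begin{proof}[Proof of Claim $4$]
If $0\ne g\in\J_{2l}(\fa^2)$, then $v(g^{1/2})\ge v(\fa)-l\,a(v)$ for all $v$. Hence
$$g\in\J(g^{1/2}g^{1/2})\subseteq\J_l(g^{1/2})^2\subseteq\J_{2l}(\fa)^2.$$
Thus $\J_{2l}(\fa^2)\subseteq\J_{2l}(\fa)^2$ for every $\fa$. Iterating, we get $\J(\fa^q)\subseteq\J_{2l}(\fa)^q$ for every power $q$ of $2$. By Lemma \ref{compact} (i), $q\,v(\J_{2l}(\fa))\le q\,v(\fa)+v(\gamma)$. Divide by $q$ and let $q\to\infty$.
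\end{proof}

We prove (2) with $m=3l$. We may assume that $n>d$. Put $\fb_i=\J_{2l}(\fa_i)$. By Claim 4, $\J(\fa_1\cdots\fa_n)\subseteq\J(\fb_1\cdots\fb_n)$. General elements of more than $d$ of the ideals $\fb_i$ satisfy the hypothesis of Proposition \ref{basic} (iii), because a log resolution has dimension $d$. Applying that proposition repeatedly, and then Claim 3, we obtain
$$\J(\fb_1\cdots\fb_n)\subseteq\sum_{|T|=d}\Bigl(\prod_{i\notin T}\fb_i\Bigr)\J\Bigl(\prod_{i\in T}\fb_i\Bigr)\subseteq\prod_{i=1}^n\J_l(\fb_i)\subseteq\prod_{i=1}^n\J_{3l}(\fa_i).$$

Finally we prove (3) for $m\ge6l$. Let $n\ge2$ and $0\ne g\in\J_m(\fa^n)$. By (2) we have $g\in\J(g)\subseteq\J_{3l}(g^{1/n})^n$. Since $3l+m/n\le m$, we have $\J_{3l}(g^{1/n})\subseteq\J_m(\fa)$.
\end{proof}

\begin{rem}
$(1)$ Since $\J_m(\fa^m)\subseteq\J(\fa)$, the theorem contains a weaker statement that involves only the usual multiplier ideals: on a log terminal pair,
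$$\J((\fa_1\cdots\fa_n)^m)\subseteq\J(\fa_1)\cdots\J(\fa_n).$$

$(2)$ In the applications we use the following special case. If $0\ne g\in A$ and $c_1,\dots,c_n$ are positive rational numbers with sum one, then
\begin{equation}\label{split}
g\in\J_m(g^{c_1})\cdots\J_m(g^{c_n}).
\end{equation}
\end{rem}

\section{Applications and the case $m=1$}
In the next two corollaries, $(X,\Delta)$ is log terminal and $m$ is as in Theorem \ref{main} (2). The first one extends the approximation theorem of \cite{ELS2} to log terminal singularities, without the Jacobian factor of \cite{Bl}.

\begin{cor}
Let $v$ be a divisorial, or more generally a quasi-monomial, valuation over $X$, and put $\fa_t(v)=\{f\in A\mid v(f)\ge t\}$. Then for all positive integers $t_1,\dots,t_n$,
$$\fa_{t_1+\dots+t_n}(v)\subseteq\fa_{t_1-m\,a(v)}(v)\cdots\fa_{t_n-m\,a(v)}(v).$$
\end{cor}
\begin{proof}
Let $g$ be a nonzero element of the left-hand side, and apply \eqref{split} with $c_i=t_i/\sum t_j$. Every $f\in\J_m(g^{c_i})$ satisfies $v(f)\ge c_iv(g)-m\,a(v)$. This holds by definition for divisorial valuations, and by continuity in the weights for quasi-monomial ones.
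\end{proof}

For an ideal $I$, write $I^{(n)}=I^nA_W\cap A$, where $W$ is the complement of the union of the associated primes of $I$.

\begin{cor}\label{symbolic}
\begin{enumerate}
\item Let $I$ be a nonzero proper ideal whose associated primes have height at most $h$. For all integers $k_1,\dots,k_n\ge0$,
$$I^{(nmh+k_1+\dots+k_n)}\subseteq I^{(k_1+1)}\cdots I^{(k_n+1)}.$$
\item For finitely generated $A$-modules $N\subseteq M$, there is an integer $c$ such that
$$I^{(n+c)}M\cap N\subseteq I^{(n)}N$$
for all ideals $I$ and all $n\ge1$.
\end{enumerate}
\end{cor}
\begin{proof}
We first show that, after localizing at an associated prime of $I$,
\begin{equation}\label{skoda}
\J_l(I^{lh+s})\subseteq I^{s+1}\quad\text{for all integers }l\ge1,\ s\ge0.
\end{equation}
The localized ideal has a reduction generated by $h$ elements. So Proposition \ref{basic} (iii) gives $\J(I^t)\subseteq I^{\lfloor t\rfloor-h+1}$, where a power with nonpositive exponent is the unit ideal. Let $0\ne f\in\J_l(I^{lh+s})$. Let $\lambda\in\mQ$ be the minimum of $v(f)/v(I)$ over all $v$ with $v(I)>0$, and define $t$ by $lt=lh+s+(l-1)\lambda$. Then $f\in\J(I^t)$, whence $\lambda>t-h$. Substituting this into the definition of $t$ gives $t\ge h+s$, which proves \eqref{skoda}.

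(1) Put $b=nmh+\sum k_i$ and let $0\ne g\in I^{(b)}$. Apply \eqref{split} with $c_i=(mh+k_i)/b$. At each associated prime of $I$, we have $\J_m(g^{c_i})\subseteq\J_m(I^{mh+k_i})\subseteq I^{k_i+1}$. Hence $\J_m(g^{c_i})\subseteq I^{(k_i+1)}$.

(2) We may assume that $I$ is nonzero and proper. Let $l$ be the integer given by Theorem \ref{AR} for $N\subseteq M$. Put $c=l\dim A$ and $\fa=I^{(n+c)}$. Then $\fa M\cap N\subseteq\J_l(\fa)N$, and $\J_l(\fa)\subseteq I^{(n)}$ by \eqref{skoda}.
\end{proof}

\begin{expl}
The integer $m$ cannot be bounded in terms of the dimension. Let $A=\mathbb C[x,y,z]/(xy-z^n)$ with $n\ge2$, and let $P=(x,z)$. Then $x\in P^{(n)}\setminus P^2$. Corollary \ref{symbolic} gives $P^{(2m)}\subseteq P^2$, so $m>n/2$.
\end{expl}

For $\Delta=0$, Theorem \ref{main} (2) with $m=1$ is what \cite{TW} calls the strong subadditivity theorem. It is shown there to force regularity in dimension two. For the test ideals $\tau$ of Hara and Yoshida \cite{HY}, it does so in every dimension.

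\begin{prop}\label{charp}
Let $A$ be an $F$-finite $\mQ$-Gorenstein normal local ring of characteristic $p>0$. Then $A$ is regular if and only if $\tau(\fa^c\fb^d)\subseteq\tau(\fa^c)\tau(\fb^d)$ for all ideals $\fa,\fb$ and all rational $c,d>0$.
\end{prop}
\begin{proof}
For regular rings the containment is proved in \cite{HY}. Conversely, assume that it holds. Then $\tau(A)\subseteq\tau(A)^2$, so $\tau(A)=A$ and $A$ is strongly $F$-regular.

Take an effective canonical divisor $K$, and write $nK=\dv f$. Localizing at height one primes shows that $\tau(f^{1/n})\subseteq A(-K)$. Hence $(f)=\tau(f)\subseteq A(-K)^n\subseteq(f)$, and $A(-K)$ is invertible. Therefore $\Hom_A(A^{1/p},A)$ is generated over $A^{1/p}$ by a single map $\Phi$.

For $x\in A^{1/p}$ put $o(x)=\Phi(xA^{1/p})$. This is the ideal of all images of $x$ under $A$-linear maps to $A$. As $1$ is a test element, \cite[Lemma 2.1]{HT} gives $o(x)=\tau((x^p)^{1/p})$. So $o(xy)\subseteq o(x)o(y)$.

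Write $A^{1/p}=A^{\oplus s}\oplus M$, where $M$ has no free summand. The trace ideal $T$ of $M$ is then a proper ideal. Let $x\in M$ and $\phi\in\Hom_A(M,A)$. Extend $\phi$ by zero, and write $\phi=\Phi(y\,\cdot\,)$. Then $o(x)\subseteq T$ and $o(y)=\phi(M)\subseteq T$, so $\phi(x)\in o(xy)\subseteq T^2$. Thus $T=T^2$, and $T=0$. Since $M$ is torsion-free, $M=0$. Hence $A$ is regular by Kunz's theorem \cite{Ku}.
\end{proof}

This argument does not lift to characteristic zero, because the ideals it uses depend on $p$.

\begin{ques}
Let $A$ be a log terminal singularity of characteristic zero, with $\Delta=0$. If Theorem $\ref{main}$ $(2)$ holds with $m=1$, is $A$ regular?
\end{ques}

\end{document}
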